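# Quantum algorithms for disordered lattices with provable pseudo-randomness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a quantum computer with logarithmically many qubits can reproduce the disorder-averaged dynamics of the Anderson model using a number of gates subquadratic in the evolution time $t$. No cryptographic or statistical assumption is needed. Up to logarithmic factors, the gate count is $t$ in one dimension, $t^{3/2}$ in two and $t^{31/19}$ in three, at every disorder strength. The best unconditional count previously known was $t^2$. The saving comes from a pseudo-random potential designed to deceive a particle on a lattice, rather than an arbitrary algorithm. The method extends to link disorder, to sample-to-sample fluctuations and, with larger exponents, to interacting few-body systems.

---

A quantum particle in a random potential may spread through the sample or remain trapped near its starting point, depending on the dimension, the energy and the strength of the disorder [1]. Near the transition between these behaviors, the outcome is decided only over long distances and long times [2]. A simulation must therefore follow the particle through many scatterings, and must present it with the same potential each time it returns to a site.

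A quantum computer can hold the position of a particle on $V$ sites in $\log_2V$ qubits, but reading a table of $V$ random energies at every step would cancel the advantage. Alexandru, Bedaque and Lawrence [3] proposed computing the energies inside the circuit, with a pseudo-random number generator (PRNG) of size polylogarithmic in $V$. They supported their choice of PRNG with statistical tests and numerical comparisons. Later work [4,5] used cryptographic pseudo-random functions, whose guarantees rest on unproved hardness assumptions. Chen and Chan [5] also pointed out an unconditional alternative. Evolution for time $t$ consults the potential $O(t)$ times, so an $O(t)$-wise independent function can replace the random one [6,7]. Such a function costs about $t$ gates per evaluation, and hence $t^2$ gates in all. A compressed oracle [5,8] is also unconditional, but it needs about $t$ extra qubits. To our knowledge, the best unconditional gate count on logarithmically many qubits is thus $t\min(t,V)$. For $t\ge V$ this is no better than propagating the wavefunction classically.

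In this paper we lower that count by a power of $t$ in every dimension, as shown in Table I. In one dimension we reach the polylogarithmic cost per step proposed in Ref. [3], now with a proof. No PRNG circuit that deceives all $t$-query algorithms can achieve this. A reversible circuit of $g$ gates is described by about $g$ bits, up to logarithms, so reading somewhat more outputs than that exposes it. Any improvement has to use the structure of the Hamiltonian.

| | $d=1$ | $d=2$ | $d=3$ |
|---|---|---|---|
| Bounded independence [5] or a table | $\min(t,V)$ | $\min(t,V)$ | $\min(t,V)$ |
| This work, no interactions | $1$ | $\min(t^{1/2},V^{1/2})$ | $\min(t^{12/19},V^{4/7})$ |
| This work, interacting few-body | $\min(t^{1/2},V)$ | $\min(t^{2/3},V)$ | $\min(t^{3/4},V)$ |

*Table I. Gates per unit time, up to logarithmic factors, for unconditional simulation on logarithmically many qubits.*

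We use two features of the lattice. At fixed energy, the surroundings of a small block influence it only through a self-energy on its boundary, which has a short description. At large scales, the particle needs a time of order $\ell$ to cross a distance $\ell$. Each feature allows random bits to be reused. The principle that a short description permits reuse is due to Nisan and Zuckerman [9] and to Impagliazzo, Meka and Zuckerman [10]. At large scales we use Nisan's generator [11], in the spirit of generators for networks with little communication [12], together with a light-cone slicing of time similar to that of Ref. [13]. A related generator was applied to space-bounded quantum computation in Ref. [14]. Our contribution is to show that disordered lattice dynamics admits both kinds of reuse, and that the resulting potential can be evaluated in superposition on logarithmically many qubits.

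We start with one particle on a periodic $d$-dimensional lattice of side $L$, a power of two, with $V=L^d$. The Hamiltonian is

$$
H=\sum_x h_x,\qquad h_x=Wu_x|x\rangle\langle x|-\sum_{\mu=1}^d\big(|x\rangle\langle x+\hat\mu|+\mathrm{h.c.}\big),
\tag{1}
$$

where the $u_x$ are independent and uniform in $[0,1)$. Any partial sum of the $h_x$ has norm at most $\Lambda=W+2d$. We hold $d$ and $W\ge0$ fixed and take $t\ge1$ and $0<\epsilon<1/2$. We write $\mathcal L=\log(Vt/\epsilon)$, and $\tilde O$ hides powers of $\mathcal L$. Distances are measured in the maximum norm. The object to be simulated is the averaged evolution

$$
\Phi(\rho)=\mathbb E_u\,e^{-iHt}\rho\,e^{iHt}.
\tag{2}
$$

Our result is the following. Define

$$
s=\min\big(t^{\gamma},V^{\beta}\big),\qquad \gamma=\frac{2d(d-1)}{2d^2+d-2},\qquad \beta=\frac{2(d-1)}{3d-2}.
\tag{3}
$$

*From a classical random seed of $\tilde O(s)$ bits one can construct a circuit of $\tilde O(ts)$ one- and two-qubit gates, on $O(\mathcal L)$ qubits, whose action averaged over the seed is within $\epsilon$ of $\Phi$ in diamond norm.*

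The diamond norm controls the error in every measurement, for every initial state. The seed only determines which gates are applied, and no quantum random-access memory is used.

The reduction to a question about the PRNG is standard. Let $w=\lceil C\mathcal L\rceil$, where $C$ is a sufficiently large constant. Truncating each $u_x$ to $w$ bits changes $\Phi$ by at most $2\Lambda t\,2^{-w}\le\epsilon/4$, and from now on we work with truncated values. Suppose we have a circuit $O_u|x\rangle|0\rangle=|x\rangle|u_x\rangle$. Since $u_x$ is the fraction of $w$-bit thresholds lying below it, $\mathrm{diag}(u_x)$ is an average of diagonal sign matrices. Each of these is applied by $O_u$, a comparison, and $O_u^\dagger$. The hopping terms are shifts. Therefore $H/\Lambda$ is a block of a unitary on $O(\mathcal L)$ qubits, made of $O(1)$ calls to $O_u$ and $\tilde O(1)$ other gates. Given such a unitary, quantum signal processing [15] implements $e^{-iHt}$ to error $\epsilon/4$ with $O(\Lambda t+\log(1/\epsilon))$ uses of it, $O(1)$ more qubits, and $\tilde O(1)$ more gates per use.

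The matrix elements of $\Phi$ are the averages of

$$
f(u)=\langle y|e^{-iHt}|x\rangle\,\overline{\langle y'|e^{-iHt}|x'\rangle}.
\tag{4}
$$

There are $V^4$ of them, and each multiplies a map $\rho\mapsto|y\rangle\langle x|\rho|x'\rangle\langle y'|$ of diamond norm one. It is therefore enough to construct a pseudo-random potential that reproduces every $\mathbb Ef$ to within

$$
\delta=\frac{\epsilon}{2V^4},
\tag{5}
$$

and for which $O_u$ takes $\tilde O(s)$ gates and $O(\mathcal L)$ qubits.

All arithmetic will take place in the finite field $\mathbb F$ with $q=2^w$ elements. Call a function of bits $x_l$ *affine* if it has the form $c_0+\sum_lc_lx_l$, with constants in $\mathbb F$. Every function of a single bit is affine. So is the map $A\mapsto A^{2^l}$, as a function of the bits of $A\in\mathbb F$. Suppose that $\varphi$ is a sum of $N$ products, each of $O(\mathcal L)$ affine functions of $O(\mathcal L)$ input bits. Then

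$$
|x\rangle|R\rangle\mapsto|x\rangle|R+\varphi(x)\rangle\quad\text{takes $\tilde O(N)$ gates and $2w$ ancillas.}
\tag{6}
$$

This follows from the construction of Ben-Or and Cleve [16]. Take three registers $R_1,R_2,R_3$ with values in $\mathbb F$. For affine $\varphi_1$, the instruction $R_i\mathrel{+}=\varphi_1R_j$ takes $O(\mathcal L^3)$ Toffoli and CNOT gates. In characteristic two, the sequence

$$
R_2\mathrel{+}=\varphi_2R_3,\quad R_1\mathrel{+}=\varphi_1R_2,\quad R_2\mathrel{+}=\varphi_2R_3,\quad R_1\mathrel{+}=\varphi_1R_2
$$

has the net effect $R_1\mathrel{+}=\varphi_1\varphi_2R_3$, whatever the registers contain. Recursion on the two halves of a product handles $p$ factors with at most $4p^2$ instructions. Setting $R_3=1$ and adding the products one by one gives Eq. (6).

We now describe the first part of the PRNG, which is all that one dimension requires. Divide the lattice into cubic *tiles* of side $a$, a power of two. Give each tile a *label* $Y=(A,B)\in\mathbb F^2$, and suppose for now that the labels are independent and uniform. Cut each tile in half $J=d\log_2a$ times, cycling through the axes, and call the pieces after $j$ cuts the blocks of depth $j$. At the $j$th cut, one half inherits its parent's label $Y$ and the other receives $\pi_j(Y)$. The same permutation $\pi_j$ is used throughout the lattice. A site whose address within its tile is $\sigma_1\dots\sigma_J$ thus ends with the label

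$$
\pi_J^{\sigma_J}\circ\cdots\circ\pi_1^{\sigma_1}(Y).
\tag{7}
$$

The first component of this label, read as a binary fraction, is $u_x$. The $\pi_j$ are independent two-round Feistel permutations [17],

$$
\pi(A,B)=(A',B'),\qquad B'=B+g_1(A),\qquad A'=A+g_2(B'),
\tag{8}
$$

where $g_1$ and $g_2$ are independent uniformly random polynomials over $\mathbb F$ of degree less than an even integer $k\le q$. A monomial $A^i$ is a product of the affine functions $A^{2^l}$, and the control bit $\sigma_j$ is one more affine factor. By Eq. (6), the label (7) is computed in place from $Y$ with $\tilde O(k)$ gates.

The pair $(Y,\pi Y)$ is far from independent, but it looks independent to any limited collection of tests. For any fixed family of at most $2^k$ complex functions $\varphi(Y,Y')$ with $|\varphi|\le1$, we claim that

$$
\mathbb E_\pi\max_\varphi\Big|\mathbb E_Y\,\varphi(Y,\pi Y)-\mathbb E_{Y,Y'}\,\varphi(Y,Y')\Big|\le16\sqrt{k/q}.
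\tag{9}
$$

To prove this, consider one polynomial $g$ and at most $2^k$ functions $\psi$ on $\mathbb F^2$ with $|\psi|\le1$. Let

$$
Z_\psi=\mathbb E_A\,\psi(A,g(A))-\mathbb E_{A,c}\,\psi(A,c),
$$

with $A$ and $c$ uniform. Any $k$ values of $g$ are independent and uniform. The $k$th moment of $\mathrm{Re}\,Z_\psi$ is therefore that of a centered average of $q$ independent variables, each ranging over $[-1,1]$. By symmetrization and Khintchine's inequality, it is at most $(4k/q)^{k/2}$. The same holds for the imaginary part, so

$$
\mathbb E\max_\psi|Z_\psi|\le\Big(\sum_\psi\mathbb E|Z_\psi|^k\Big)^{1/k}\le8\sqrt{k/q}.
$$

We apply this bound twice. First fix $g_2$, and take $g=g_1$ and $\psi(A,c)=\mathbb E_B\,\varphi\big((A,B),(A+g_2(B+c),B+c)\big)$. This replaces $B'$ by an independent uniform variable. Then take $g=g_2$ and $\psi(B',c)=\mathbb E_{A,B}\,\varphi\big((A,B),(A+c,B')\big)$, which does the same for $A'$. The two errors add up to Eq. (9).

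It remains to count the tests that the rest of the lattice can apply to a block. We do this one energy at a time. Let $G(z)=(z-H)^{-1}$, and write

$$
e^{-iHt}=\frac1{2\pi i}\oint e^{-izt}G(z)\,dz,
$$

where the contour is the rectangle with corners $\pm(\Lambda+1/t)\pm i/t$. On this contour $\|G\|\le t$ and $|e^{-izt}|\le e$, and its length is $4\Lambda+8/t$. Hence $f$ is a superposition, with total absolute weight at most $(4\Lambda t)^2$, of the functions

$$
F(u)=t^{-2}\,G_{yx}(z)\,\overline{G_{y'x'}(z')},\qquad|F|\le1.
\tag{10}
$$

Fix $z$, $z'$ and a block. Split $H=H_{\rm in}+H_{\rm out}$ according to whether the index of $h_x$ lies in the block. Let $P$ project onto the block and its forward neighbors, so that $H_{\rm in}=PH_{\rm in}P$, and let $Q=1-P$. The terms of $H_{\rm out}$ touch at most $M=2da^{d-1}$ of the sites kept by $P$. We call these sites the boundary. Block inversion gives

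$$
\begin{aligned}
G&=R+(P+RH_{\rm out}P)\,\Gamma\,(P+PH_{\rm out}R),\\
\Gamma&=(z-H_{\rm in}-\Sigma)^{-1},\\
\Sigma&=PH_{\rm out}P+PH_{\rm out}RH_{\rm out}P.
\end{aligned}
\tag{11}
$$

Here $R=(z-QH_{\rm out}Q)^{-1}$ acts on the range of $Q$, and $\Gamma=PGP$ acts on the range of $P$. Both are extended by zero, and both have norm at most $t$.

The potential outside the block enters $G_{yx}$ only through four objects: the matrix $\Sigma$, the vectors $PH_{\rm out}R|x\rangle$ and $\langle y|RH_{\rm out}P$, and the number $R_{yx}$. The first three are supported on the boundary, and none depends on the potential inside. Together they comprise at most $(M+1)^2$ complex parameters, each of modulus at most $2\Lambda^2t$.

Suppose that two outside potentials have parameters differing by at most $\kappa$ in each entry. The two vectors multiplying $\Gamma$ in $G_{yx}$ have norm at most $2\Lambda t$, and $\Gamma_1-\Gamma_2=\Gamma_1(\Sigma_1-\Sigma_2)\Gamma_2$. So for every inside potential, the two values of $G_{yx}$ differ by at most

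$$
\kappa+2(\sqrt M\kappa)\,t\,(2\Lambda t)+(2\Lambda t)^2t^2M\kappa\le9M\Lambda^2t^4\kappa.
\tag{12}
$$

Divide the range of each parameter, at both $z$ and $z'$, into cells of diameter $\kappa=q^{-1/2}/(18M\Lambda^2t^3)$. From each combination of cells that occurs, choose one outside potential as its representative. Replacing any outside potential by its representative changes $F$ by at most $q^{-1/2}$, whatever the inside potential. The number of representatives is at most $2^k$ for an even integer

$$
k=O\big(M^2\log(M\Lambda tq)\big)=\tilde O\big(a^{2(d-1)}\big),
\tag{13}
$$

and this is our choice of $k$. It is set by the surface of a tile, and depends only logarithmically on the time and the volume.

We can now compare the tiled potential with the true one. In the $j$th intermediate ensemble, every block of depth $j$ receives an independent uniform label and is filled using $\pi_{j+1},\dots,\pi_J$. Ensemble $J$ is the true disorder, and ensemble $0$ is the tiled potential. To pass from $j$ to $j-1$, visit the blocks of depth $j-1$ one at a time. In each, replace the independent labels $(Y,Y')$ of its halves by $(Y,\pi_jY)$.

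Once all the permutations are fixed, the potential outside the current block is independent of that block's labels. The change in the average of $F$ is therefore bounded by the largest change over all outside potentials. Up to an error $2q^{-1/2}$, this is the largest change over the representatives. The representatives define at most $2^k$ functions of $(Y,Y')$. These depend on $\pi_{j+1},\dots,\pi_J$ but not on $\pi_j$, so Eq. (9) applies. Averaged over the permutations, each replacement changes $\mathbb EF$ by at most $18\sqrt{k/q}$. There are fewer than $V$ replacements, and so

$$
\big|\mathbb E_{\rm tiled}f-\mathbb E_{\rm true}f\big|\le18V(4\Lambda t)^2\sqrt{k/q}\le\delta/2.
\tag{14}
$$

The last inequality holds for large $C$, since $k=O(V^2w)$ while $q=2^w$.

In one dimension the boundary of a block has at most two sites. We may then take the entire chain as one tile, with $k=O(\mathcal L)$. Its single label is part of the seed, $O_u$ takes $\tilde O(1)$ gates, and the result is proved for $d=1$.

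In higher dimensions large tiles are expensive, and small tiles need many labels. We therefore generate the labels pseudo-randomly as well. Group the tiles into cubic *boxes* of side $\ell$, a power of two with $a\le\ell\le L$. Color each box by its coordinates modulo $4$. Distinct boxes of one color are then more than $3\ell$ apart.

Each of the $4^d$ colors gets an independent copy of Nisan's generator [11], over the field $\mathbb K=\mathbb F[\zeta]/(\chi)$, where $\chi$ is an irreducible polynomial of degree $m\ge2(\ell/a)^d$. The seed consists of independent uniform elements $\beta_0,\alpha_1,\beta_1,\dots,\alpha_r,\beta_r$ of $\mathbb K$, with $r=d\log_2(L/\ell)$. Place $\beta_0$ at the root of a binary tree. A node at depth $j-1$ with value $X$ passes $X$ to one child and $\alpha_jX+\beta_j$ to the other. The box with address $b=b_1\dots b_r$ receives the value at leaf $b$ of the tree for its color,

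$$
X_b=\sum_{j=0}^rb_j\beta_j\prod_{i>j}\alpha_i^{b_i},\qquad b_0=1.
\tag{15}
$$

The labels of its tiles are successive pairs of the coordinates

$$
c_\nu(X_b)=\lambda(\zeta^\nu X_b),\qquad0\le\nu<m,
\tag{16}
$$

where $\lambda$ extracts the constant term of the remainder modulo $\chi$. If every $c_\nu(X)$ vanishes, then $\lambda(X'X)=0$ for all $X'\in\mathbb K$, which forces $X=0$. The coordinates are therefore a linear bijection from $\mathbb K$ to $\mathbb F^m$, and a uniform $X$ gives independent uniform labels.

This generator deceives products. For any complex functions with $|\varphi_b|\le1$,

$$
\Big|\mathbb E\prod_b\varphi_b(X_b)-\prod_b\mathbb E_X\varphi_b(X)\Big|\le2^rq^{-m/2}.
\tag{17}
$$

We recall the argument. The values $\alpha X+\beta$ at distinct $X$ are pairwise independent and uniform. So for $\varphi,\psi$ bounded by one, $\mathbb E_X\varphi(X)\psi(\alpha X+\beta)$ has mean $\mathbb E\varphi\,\mathbb E\psi$ and variance at most $q^{-m}$. For a node $v$, let $\mu_v$ be the average, over a uniform value placed at $v$, of the product over the leaves below it. The products below its children $v0$ and $v1$ do not involve the pair $(\alpha_j,\beta_j)$ used at $v$. Hence $\mathbb E|\mu_v-\mu_{v0}\mu_{v1}|\le q^{-m/2}$. Since every $|\mu_v|\le1$, these errors add over the fewer than $2^r$ internal nodes, giving Eq. (17).

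To use Eq. (17) we must write $f$ as a sum of sufficiently few products. Cut the evolution into $T=\lceil6\Lambda t/\ell\rceil$ slices of length $\tau=t/T$. Let $H^{(x)}$ be the restriction of $H$ to the sites within distance $\ell$ of $x$, and define a matrix $\tilde U$ column by column:

$$
\tilde U|x\rangle=e^{-iH^{(x)}\tau}|x\rangle.
$$

The first $\ell$ powers of $H$ and $H^{(x)}$ agree on $|x\rangle$. Since $\Lambda\tau\le\ell/6$ and $e/6<1/2$, we have

$$
\|\tilde U-e^{-iH\tau}\|\le2\sqrt V\sum_{j>\ell}\frac{(\Lambda\tau)^j}{j!}\le2^{1-\ell}\sqrt V.
\tag{18}
$$

We require $\ell\ge C'\mathcal L$ for a large constant $C'$. Then $\|\tilde U^T-e^{-iHt}\|\le2^{2-\ell}T\sqrt V$, and replacing $e^{-iHt}$ by $\tilde U^T$ changes $f$ by at most $\delta/8$, for every potential.

After this replacement, $f$ is a sum of $V^{2T-2}$ terms, one for each choice of intermediate positions. Each term is a product of entries of $\tilde U$ and their conjugates. An entry has modulus at most one, and depends on the potential in a region of diameter at most $2\ell$. Such a region meets at most one box of each color. If we fix the $\pi_j$ and the labels of all colors but one, the term therefore takes the form $\prod_b\varphi_b(X_b)$ with $|\varphi_b|\le1$.

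We may now replace independent labels by generated ones, a color at a time. By Eq. (17), the average of each term changes by at most $4^dVq^{-m/2}$. Choose

$$
m=\max\big(2(\ell/a)^d,\;4T+2\big).
\tag{19}
$$

Since $q\ge V$, the sum over all terms changes by at most $4^d/q\le\delta/4$. Including the two replacements of $e^{-iHt}$, one in each ensemble, we obtain

$$
\big|\mathbb E_{\rm PRNG}f-\mathbb E_{\rm tiled}f\big|\le\delta/2.
\tag{20}
$$

Together with Eq. (14), this gives the accuracy (5). If $\ell=L$ there is only one box, whose labels are exactly independent. In that case slicing is unnecessary, $m=2(L/a)^d$ suffices, and no lower bound on $\ell$ is needed.

One difficulty remains. An element of $\mathbb K$ occupies $mw$ bits, so we cannot afford to store $X_b$ in the quantum computer. We compute the coordinate $c_\nu(X_b)$ without doing so. Regard the $\alpha_j$ and $\beta_j$ as polynomials in $\zeta$ of degree less than $m$. Before reduction modulo $\chi$, the polynomial $\zeta^\nu X_b$ has degree less than $(r+2)m$. Choose $(r+2)m$ distinct points $\zeta_e\in\mathbb F$, which exist for large $C$. By Lagrange interpolation, there are weights $\omega_e\in\mathbb F$ such that $\lambda(p)=\sum_e\omega_e\,p(\zeta_e)$ for every polynomial $p$ of degree less than $(r+2)m$. Writing $\nu_l$ for the bits of $\nu$, and with $0^0=1$,

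$$
c_\nu(X_b)=\sum_e\sum_{j=0}^r\omega_e\,b_j\,\beta_j(\zeta_e)\prod_l\big(\zeta_e^{2^l}\big)^{\nu_l}\prod_{i>j}\alpha_i(\zeta_e)^{b_i}.
\tag{21}
$$

Every factor is a classical constant or a function of one bit of the position. The indicator of a color is also a product of functions of single bits. Each component of a tile's label is thus a sum of $\tilde O(m)$ products of the kind covered by Eq. (6).

The circuit $O_u$ computes the tile's label by Eq. (21), applies the permutations (7), copies out $u_x$, and uncomputes. It uses $\log_2V+O(w)$ qubits. Its gate count and its seed length are both

$$
\tilde O(k+m)=\tilde O\Big(a^{2(d-1)}+(\ell/a)^d+t/\ell\Big),
\tag{22}
$$

with the last term absent when $\ell=L$. The classical work needed to prepare this circuit is $\tilde O(k+m^2)$ in expectation, using Ref. [18] to find $\chi$.

For $d\ge2$ the three terms of Eq. (22) balance at

$$
a\sim t^{\gamma/(2d-2)},\qquad\ell\sim a\,t^{\gamma/d},\qquad\frac1\gamma=1+\frac1d+\frac1{2d-2},
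\tag{23}
$$

where each is of order $t^\gamma$. In three dimensions, for instance, $a\sim t^{3/19}$ and $\ell\sim t^{7/19}$. Rounding to powers of two, and raising $\ell$ to $C'\mathcal L$ if necessary, affects only the logarithmic factors. If $\ell$ or $a$ exceeds $L$ we lower it to $L$, which does not increase the cost. Alternatively, we may take $\ell=L$ and $a\sim L^{d/(3d-2)}$, at a cost $\tilde O(V^\beta)$. The better of the two choices gives Eq. (3) and completes the proof.

Disorder may also be placed on the links, as in Ref. [3], by taking

$$
h_x=\sum_\mu(Wu_{x,\mu}-1)\big(|x\rangle\langle x+\hat\mu|+\mathrm{h.c.}\big).
\tag{24}
$$

Each site now reads $d$ numbers of $\lfloor w/d\rfloor$ bits from its label, and $\Lambda=2d(1+W)$. The hopping terms are shifts multiplied by diagonal matrices, so $H/\Lambda$ is encoded as before. Each $h_x$ still depends only on the variables of $x$, and acts only on $x$ and its forward neighbors. The proof and Eq. (3) are therefore unchanged.

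The same cost covers any fixed number $n$ of non-interacting particles in a common potential. Now $f$ is a product of $n$ amplitudes and $n$ conjugates, and $\delta=\epsilon/(2V^{4n})$. The function $F$ contains $2n$ Green's functions, which increases $k$ by a constant factor. The sliced sum has $V^{2n(T-1)}$ terms, so $T$ is replaced by $nT$ in Eq. (19). With larger $C$ and $C'$, every estimate goes through. Treating the particles as replicas shows that the PRNG also reproduces fluctuations between samples. For any observable with $\|O\|\le1$, the first $n$ moments over disorder of $\langle O(t)\rangle$ are correct to within $\epsilon$.

Finally, let the $n$ particles interact through a fixed pair potential of finite range. This adds finitely many diagonal projectors to the encoding of $H$, and $\Lambda$ is enlarged to bound the whole Hamiltonian. The counting based on Eq. (11) fails, because the other particles can be anywhere while one of them enters a block. We therefore set $a=1$ and use only the boxes.

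For a configuration $x=(x_1,\dots,x_n)$, let $H^{(x)}$ be the restriction of $H$ to configurations in which every particle is within $\ell$ of its starting point. Equation (18) holds with $V^n$ in place of $V$. Take $\ell$ larger than the range of the interaction, and form clusters by joining particles that start within $3\ell$ of each other. Different clusters do not interact under $H^{(x)}$, so $e^{-iH^{(x)}\tau}$ is a tensor product over clusters. Each entry of $\tilde U$ is then a product of numbers of modulus at most one, each depending on a region of diameter less than $3n\ell$.

Color the boxes with a period that is a power of two greater than $3n$. Each of these regions then meets at most one box of each color, and the derivation of Eq. (20) applies with $V^n$ configurations and $q\ge V^n$. The cost of $O_u$ is $\tilde O(\ell^d+t/\ell)$, or $\tilde O(V)$ when $\ell=L$. Choosing $\ell\sim t^{1/(d+1)}$ gives

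$$
s=\min\big(t^{d/(d+1)},V\big),
\tag{25}
$$

again on $O(\mathcal L)$ qubits. Bosons and fermions are included, since the diamond norm covers symmetric and antisymmetric initial states.

The gain is substantial at the time scales relevant to the three-dimensional transition. Following one particle for the diffusion time $t\sim L^2$ takes $\tilde O(L^{62/19})$ gates, against $\tilde O(L^4)$ with bounded independence. At the Heisenberg time $t\sim L^3$, bounded independence and direct classical propagation both take $\tilde O(L^6)$ operations, whereas our circuit takes $\tilde O(L^{33/7})$. These bounds assume nothing about whether the states are localized, critical or extended. They are asymptotic, and we have not optimized the constants or the powers of $\mathcal L$.

For $d\ge2$ we have not reached a polylogarithmic cost per step, and cryptographic generators remain asymptotically cheaper for those willing to assume their security. Nor do we claim that our exponents are optimal. The term $t/\ell$ in Eq. (22) allows for a particle that moves ballistically throughout its history. A way to exploit the slower motion of a diffusing particle might lower the cost further.
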